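\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\colors}{Col}
\DeclareMathOperator{\ob}{Ob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\id}{id}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\newcommand{\cyc}{\mathbf{Cyc}}
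\newcommand{\cycne}{\mathbf{Cyc}^{\uparrow}}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\operads}{\mathbf{Opd}}
\newcommand{\modular}{\mathbf{Mod}}
\newcommand{\sset}{\mathbf{sSet}}

\title[Cyclic operads without positivity]{Dwyer--Kan homotopy theory for cyclic operads without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Drummond-Cole and Hackney that the category of all simplicial cyclic operads has a model structure whose weak equivalences are the Dwyer--Kan equivalences and whose fibrations are the isofibrations.
More generally, cyclic operads in a combinatorial monoidal model category admit the Dwyer--Kan model structure if and only if every colored operad in that category is admissible.
For simplicial modular operads the analogue of the conjecture is false, because of an obstruction in cyclic homology, but a Dwyer--Kan model structure with different fibrations does exist.
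\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is threefold:
\begin{enumerate}
\item to construct the Dwyer--Kan model structure on the category of all simplicial cyclic operads,
\item to determine exactly which combinatorial ground categories support such a model structure, and
\item to show that the corresponding statement for modular operads fails, and to prove a corrected version of it.
\end{enumerate}
We take these up in turn, together with the earlier work on each.

\subsection*{The empty profile}
A cyclic operad $P$ has an object $P(\,\,)$ of operations with no legs, which receives the pairings $P(c^\dagger)\otimes P(c)\to P(\,\,)$.
The underlying operad of $P$ does not see this object.
Drummond-Cole and Hackney \cite[Theorem 6.3]{DCH} lifted the Cisinski--Moerdijk model structure on simplicial operads \cite{CM} to a Dwyer--Kan model structure on \emph{positive} cyclic operads, those for which $P(\,\,)$ is terminal.
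Doherty and Hackney \cite{DoH} later compared it with dendroidal models, again under positivity.

It was conjectured in \cite[Conjecture 6.6]{DCH} that positivity is unnecessary, and a statement about pushouts \cite[Conjecture 6.7]{DCH} was identified as the missing step.
We prove both conjectures (Theorem~\ref{thm isofibrations} and Proposition~\ref{prop pushouts}).
The right adjoint to the forgetful functor, on which the proof in the positive case rests, is not used.
Instead we follow Bergner's strategy for simplicial categories \cite{Bergner}, in which a new color is attached in two steps: first its endomorphisms, and then a full inclusion.

\subsection*{Ground categories}
Let $\V$ be a combinatorial monoidal model category.
Theorem~6.4 of \cite{DCH} treats positive cyclic operads in $\V$, under the assumption that colored operads in $\V$ already have a suitable model structure.
Sufficient conditions for the latter, including right properness, were given by Caviglia \cite{Caviglia}.
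Our main result, Theorem~\ref{thm main}, replaces these with a condition which is both necessary and sufficient: \emph{cyclic operads in $\V$ admit the Dwyer--Kan model structure if and only if every colored operad in $\V$ is admissible.}
The same condition is necessary and sufficient for positive cyclic operads and for colored operads.
We do not assume properness, cofibrancy of the unit, or the monoid axiom.

What makes this generality possible is Theorem~\ref{thm restriction}, which says that a cofibration of enriched categories remains a cofibration when its target is restricted to the objects of its source.
It extends the cofibrancy results for endomorphism monoids of Berger--Moerdijk \cite[Theorem 1.15(i)]{BM13} and Muro \cite[\S7]{Muro}, and its proof is short and involves no filtrations of pushouts.

\subsection*{Modular operads}
In a modular operad the empty profile also contains the traces of endomorphisms.
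We show that the traces in a cofibrant resolution of the free-living isomorphism form a space which is not contractible.
As a result there is no model structure on simplicial modular operads with Dwyer--Kan equivalences and isofibrations.
Nevertheless, there is one with the expected weak equivalences and cofibrations (Theorem~\ref{thm modular}).
Both statements also hold for wheeled properads, where the first conflicts with a claim in the preprint \cite{Yau}; see Remark~\ref{remark wheeled}.

\subsection*{Organization}
Section~\ref{section prelim} fixes terminology and shows that admissibility is necessary.
Section~\ref{section restriction} concerns only enriched categories and contains the restriction theorem.
In Section~\ref{section pushouts} we compute the pushouts which adjoin new colors.
Section~\ref{section modular} is about modular operads, and is not needed for the main theorem.
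That theorem and its consequences occupy Section~\ref{section model}.

\section{Dwyer--Kan equivalences and admissibility}
\label{section prelim}

\subsection{Notation and Conventions}
Except in Remark~\ref{remark noncombinatorial}, $\V$ is a combinatorial symmetric monoidal model category in the sense of \cite[Definition 4.2.6]{Hovey}.
Its unit is $\mathbf 1$, and $I$ and $J$ are sets of generating cofibrations and generating trivial cofibrations.
We write $\{0\}$ for the $\V$-category with one object and endomorphism object $\mathbf 1$.
The full subcategory of a $\V$-category $B$ on a set $S$ of objects is $B|_S$.

Cyclic operads are as in \cite[Definition 2.3]{DCH}.
Thus $P$ has a set of colors $\colors(P)$ with an involution $c\mapsto c^\dagger$, and an \emph{entry} $P(\uc)\in\V$ for each finite, possibly empty, list of colors $\uc$, called a \emph{profile}.
The symmetries, identities and binary compositions of $P$ amount to a composition map $\bigotimes_{v}P(v)\to P(\uc)$ for each $\colors(P)$-colored tree with boundary $\uc$, compatible with isomorphisms and substitution of trees.
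A tree may have empty boundary, and may be a single edge.
We regard positive cyclic operads as having no entry at the empty profile \cite[Remark 4.3]{DCH}.

The letter $\M$ stands for any one of the categories
\[
\cat(\V),\qquad \operads(\V),\qquad \cycne(\V),\qquad \cyc(\V)
\]
of small $\V$-categories, colored operads, positive cyclic operads and cyclic operads.
The objects of a category are its colors.
We write $\M_\fC$ for the subcategory with color set $\fC$ and maps which are the identity on colors.
It is the category of algebras in $\V$ over a colored operad in sets, and $\M$ is bicomplete; see \cite[\S5]{DCH}.
Limits and filtered colimits in $\M$ are computed on colors and entries.
The functor $\colors$ preserves all colimits, since it has a right adjoint, given by making every entry terminal.

There is an adjunction
\[
\Lambda:\cat(\V)\rightleftarrows\M:U
\]
where $U$ is the underlying category functor.
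In the cyclic cases $UP(c,d)=P(d^\dagger,c)$, the color set of $\Lambda A$ is $\ob A\amalg(\ob A)^\dagger$, and $U\Lambda A=A\amalg A^{op}$.
Let $[P]$ be the ordinary category obtained by applying $\Ho(\V)(\mathbf 1,-)$ to the hom objects of $UP$.

\subsection{Classes of maps}
A map in $\M$ is a \emph{local} weak equivalence, fibration, or trivial fibration if it is one on every entry.
For $\cyc(\V)$ this includes the entry at the empty profile.

\begin{definition}
A map $f$ in $\M$ is
\begin{itemize}
\item a \emph{Dwyer--Kan equivalence} if it is a local weak equivalence and $[f]$ is an equivalence of categories,
\item an \emph{isofibration} if it is a local fibration and $[f]$ is an isofibration of categories,
\item a \emph{trivial fibration} if it is a local trivial fibration and is surjective on colors,
\item a \emph{cofibration} if it has the left lifting property with respect to the trivial fibrations, and
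\item a \emph{trivial cofibration} if it is a cofibration and a Dwyer--Kan equivalence.
\end{itemize}
Following \cite{Muro}, we say that $\M$ \emph{admits the Dwyer--Kan model structure} if it has a model structure with these weak equivalences and trivial fibrations.
Such a model structure is unique.
\end{definition}

For each length of profile there is a corolla functor $\Cor_n:\V\to\M$, such that a map $\Cor_n(K)\to P$ is a choice of an entry of $P$ of that length and a map from $K$ to it.
Write $\Cor(I)$ and $\Cor(J)$ for the images of $I$ and $J$ under all of these functors.
The right lifting property with respect to these sets characterizes the local trivial fibrations and the local fibrations, respectively.

\begin{lemma}\label{lemma basic}
\leavevmode
\begin{enumerate}
\item Dwyer--Kan equivalences are closed under retracts and satisfy two-out-of-three.
\item\label{item trivial iso} A map is a trivial fibration if and only if it is an isofibration and a Dwyer--Kan equivalence.
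\item Every map factors as a cofibration followed by a trivial fibration.
\item Cofibrations in $\cat(\V)$ are injective on objects.
\end{enumerate}
\end{lemma}
\begin{proof}
The localization $\V\to\Ho(\V)$ is lax symmetric monoidal.
Hence composing in one slot with an isomorphism of $[Q]$ gives an isomorphism in $\Ho(\V)$ between the corresponding entries of $Q$, naturally in $Q$.
So if $f:P\to Q$ is a Dwyer--Kan equivalence and $gf$ is a local weak equivalence, then $g$ is a local weak equivalence.
The rest of (1) is immediate.
Statement (2) holds because an equivalence of categories is an isofibration just when it is surjective on objects.
For (3), apply the small object argument to $\Cor(I)\cup\{\Lambda\varnothing\to\Lambda\{0\}\}$.
For (4), lift against surjections between $\V$-categories all of whose hom objects are terminal.
\end{proof}

By \eqref{item trivial iso}, a model structure with Dwyer--Kan equivalences and isofibrations is the Dwyer--Kan model structure.
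As in \cite{DCH}, we call $\V$ \emph{DK-admissible} if $\operads(\V)$ has a model structure of this more special kind.

\subsection{Fixed colors}
A colored operad in $\V$ is \emph{admissible} if its algebras form a model category with entrywise weak equivalences and fibrations.
Call a map in $\M$ \emph{locally anodyne} if it is bijective on colors and has the left lifting property with respect to all local fibrations.
These maps are preserved by cobase change.
They are also preserved by $\Lambda$, since $U$ preserves local fibrations.

\begin{lemma}\label{lemma fixed}
A map in $\M_\fC$ has the left lifting property with respect to all local (trivial) fibrations in $\M$ if and only if it has this property with respect to those in $\M_\fC$.
If every colored operad in $\V$ is admissible, then
\begin{enumerate}
\item a map is locally anodyne if and only if it is a cofibration, a local weak equivalence, and bijective on colors, and
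\item every map factors as a locally anodyne map followed by a local fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a lifting problem against $p:X\to Y$ whose top map is $u$ on colors.
It factors through the map $u^*X\to(pu)^*Y$ in $\M_\fC$ obtained by pulling back colors, and this is a local (trivial) fibration if $p$ is.
This proves the first statement, and shows that a map in $\M_\fC$ is a cofibration just when it lifts against the local trivial fibrations of $\M_\fC$.
Now (1) follows from the model structure on $\M_\fC$.
For (2), given $f:P\to Q$, factor $P\to f^*Q$ in $\M_{\colors(P)}$.
\end{proof}

\begin{proposition}\label{prop necessary}
If one of $\operads(\V)$, $\cycne(\V)$, $\cyc(\V)$ admits the Dwyer--Kan model structure, then every colored operad in $\V$ is admissible.
\end{proposition}
\begin{proof}
Let $\M$ be the category in question and $L:\operads(\V)\to\M$ the left adjoint of the forgetful functor.
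By the formula in \cite[\S3.1]{DCH}, each entry of $LO$ is initial or is an entry of $O$, and each entry of $O$ occurs.
So a map $f$ of operads which is bijective on colors is a local weak equivalence if and only if $Lf$ is.

Let $C(K)$ be the one-colored operad freely generated by an object $K$ of constants.
Its entries are $K$, $\mathbf 1$ and $\varnothing$.
For $j\in J$, the map $LC(j)$ is thus a Dwyer--Kan equivalence, and it is a cofibration by adjunction.
Consequently $L$ takes relative $C(J)$-cell complexes to trivial cofibrations, so these cell complexes are local weak equivalences.

Now let $O$ be a $\fC$-colored operad.
The constants of a $\fC$-colored operad under $O$ form an $O$-algebra.
This functor has a left adjoint $X\mapsto O_X$, the enveloping operad; see \cite[\S1]{BM09} and \cite{PS18}.
The algebras over $O_X$ are the $O$-algebras under $X$, so its algebra of constants, being initial, is $X$.
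If $X\to X'$ is a relative cell complex of free maps on $J$, then $O_X\to O_{X'}$ is a relative $C(J)$-cell complex.
Taking constants shows that $X\to X'$ is an entrywise weak equivalence.
By Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}, $O$ is admissible.
\end{proof}

\section{Cofibrations and full subcategories}
\label{section restriction}

In this section we show that cofibrations of $\V$-categories can be restricted to full subcategories, by showing that trivial fibrations can be extended from them.
The construction is a many-object form of the endomorphism object of a map, a device familiar from homotopy transfer arguments such as those in \cite[\S3]{BM03}.
No admissibility assumption is needed.

\begin{lemma}\label{lemma extension}
Let $B$ be a $\V$-category, let $S\subseteq\ob B$, and let $p:X\to B|_S$ be a local trivial fibration in $\cat_S(\V)$.
There is a local trivial fibration $X'\to B$, which is the identity on objects, whose restriction to $S$ is isomorphic to $p$.
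\end{lemma}
\begin{proof}
Let $\mathcal P$ be the $\V$-category of $\V$-functors $X^{op}\to\V$, and let $h_s=X(-,s)$.
There is a $\V$-functor $B\to\mathcal P$ taking $b$ to $M_b=B(p(-),b)$.
For each $b$ we choose an objectwise trivial fibration $q_b:N_b\to M_b$.
If $b\in S$, take $N_b=h_b$ and let $q_b$ be given by $p$.
If $b\notin S$, apply the small object argument to $\varnothing\to M_b$, using the maps $h_s\otimes i$ with $s\in S$ and $i\in I$.

In both cases $\mathcal P(N_b,-)$ takes objectwise trivial fibrations to trivial fibrations.
In the first case this is the Yoneda lemma.
In the second, let $K\to K'$ be a cofibration in $\V$ and $N\to M$ an objectwise trivial fibration.
By the pushout-product axiom, $N^{K'}\to N^K\times_{M^K}M^{K'}$ is an objectwise trivial fibration.
So $\varnothing\to N_b$ lifts against it, which is the claim in adjoint form.

Define
\[
X'(a,b)=B(a,b)\times_{\mathcal P(N_a,M_b)}\mathcal P(N_a,N_b).
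\]
This is the object of pairs consisting of a morphism of $B$ and a map $N_a\to N_b$ covering the induced map $M_a\to M_b$.
Componentwise composition makes $X'$ a $\V$-category.
Formally, pull back the target functor of the arrow $\V$-category of $\mathcal P$ along $B\to\mathcal P$, and take the full subcategory on the objects $(b,q_b)$.

The projection $X'(a,b)\to B(a,b)$ is a base change of $\mathcal P(N_a,q_b)$, hence a trivial fibration.
For $s,s'\in S$ the map $B(s,s')\to\mathcal P(h_s,M_{s'})$ is an isomorphism by the Yoneda lemma.
Therefore $p$ and the Yoneda embedding together give an isomorphism $X\to X'|_S$ over $B|_S$.
\end{proof}

\begin{theorem}\label{thm restriction}
Let $A\to B$ be a cofibration in $\cat(\V)$, and let $S=\ob A$.
\begin{enumerate}
\item\label{item absolute} The map $A\to B|_S$ is a cofibration.
\item\label{item relative} If $B\to B'$ is also a cofibration, then so is $B|_S\to B'|_S$.
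\end{enumerate}
\end{theorem}
\begin{proof}
For \eqref{item absolute}, use Lemma~\ref{lemma fixed} and pull back the right-hand side of a lifting problem.
It then suffices to show that a local trivial fibration $p:X\to B|_S$ in $\cat_S(\V)$ under $A$ has a section under $A$.
Extend $p$ to $X'\to B$ by Lemma~\ref{lemma extension}.
This is a trivial fibration under $A$, so it has a section under $A$.
Restrict that section to $S$.

For \eqref{item relative}, we may freely adjoin the missing objects to $B$, and so assume that $B\to B'$ is the identity on objects.
We will apply \eqref{item absolute} to the arrow category $\V^{[1]}$, with the objectwise tensor product and the projective model structure.
This is again a combinatorial monoidal model category.
Indeed, its generating (trivial) cofibrations are obtained by tensoring those of $\V$ with the arrows $\mathbf 1=\mathbf 1$ and $\varnothing\to\mathbf 1$, and this pair of arrows is closed under tensor products.
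The unit axiom can be checked objectwise.

A $\V^{[1]}$-category is a $\V$-functor which is the identity on objects, and a map of such is a trivial fibration just when both of its components are.
The map $(A=A)\to(B\to B')$ is a cofibration, since a lifting problem can be solved first on $B$ and then on $B'$.
By \eqref{item absolute}, so is $(A=A)\to(B|_S\to B'|_S)$.

Suppose now that $B|_S\to B'|_S$ is factored in $\cat_S(\V)$ as $\sigma:B|_S\to X$ followed by a local trivial fibration $p$.
Then
\[
(\id,p):(B|_S\xrightarrow{\sigma}X)\longrightarrow(B|_S\to B'|_S)
\]
is a trivial fibration under $(A=A)$, so it has a section.
The second component of this section is a section of $p$ which extends $\sigma$, as required.
\end{proof}

\begin{remark}
Take $B$ cofibrant and $A$ the $\V$-category freely generated by a subset $S\subseteq\ob B$.
We find that restriction to any set of objects preserves cofibrant objects and cofibrations between them.
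When $S$ is a single object this is the result of \cite[\S7]{Muro}, proved there under the monoid axiom.
A conjectural generalization of the Berger--Moerdijk theorem in this direction is discussed in \cite[\S3.3]{BP}.
\end{remark}

\section{Adjoining colors}
\label{section pushouts}

We now study cobase changes of maps $\Lambda A\to\Lambda B$.
For categories and operads, results like the following lemma are known; see \cite{Bergner,CM,Caviglia}.
What we need is that it remains true at the empty profile.

\begin{lemma}\label{lemma full}
Let $A$ be a full subcategory of a $\V$-category $B$, and let
\begin{equation}\label{eq pushout}
\begin{tikzcd}
\Lambda A\rar\dar & P\dar\\
\Lambda B\rar & Q
\end{tikzcd}
\end{equation}
be a pushout in $\M$.
Then $P(\uc)\to Q(\uc)$ is an isomorphism for every profile $\uc$ in $\colors(P)$.
\end{lemma}
\begin{proof}
We treat $\cyc(\V)$.
In the other cases one uses linear trees, rooted trees, or trees with nonempty boundary instead.
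Put $\fC=\colors(P)$ and $T=\ob B\setminus\ob A$.
The color set of $Q$ is $\fD=\fC\amalg T\amalg T^\dagger$; write $b\mapsto\bar b$ for the map $\ob B\to\fD$.

By its universal property, $Q$ has the following presentation in $\cyc_\fD(\V)$.
The generators are the entries $P(\ud)$, placed in profile $\ud$, and the objects $B(b,b')$, placed in profile $((\bar b')^\dagger,\bar b)$.
The relations are
\begin{enumerate}[label=(R\arabic*)]
\item the symmetries, identities and compositions of $P$,
\item the identities and compositions of $B$, and
\item for $a,a'\in\ob A$, the identification of $B(a,a')=A(a,a')$ with its image in $UP$.
\end{enumerate}
Consider $\fD$-colored trees $G$ with boundary $\uc$, each of whose vertices $v$ is labeled by a generating object $X_v$ of the appropriate profile.
We speak of $P$-vertices and $B$-vertices, and put $X[G]=\bigotimes_vX_v$.
The free cyclic operad on the generators has, in profile $\uc$, the colimit of $X[G]$ over the groupoid of these trees.
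Reflexive coequalizers in $\cyc_\fD(\V)$ are computed entrywise.
So a map out of $Q(\uc)$ is an isomorphism-invariant family of maps out of the objects $X[G]$ which respects each relation, applied at one place in a tree.

Let $\uc$ be a profile in $\fC$, and let $G$ be as above.
An edge with colors $t,t^\dagger$, where $t\in T$, cannot be a leg and cannot meet a $P$-vertex.
It therefore joins a $B$-vertex with target $t$ to a $B$-vertex with source $t$.
Cut $G$ along all of its $\fC$-colored edges.
Since $B$-vertices are bivalent and $G$ has no cycles, each piece containing a vertex is either a single $P$-vertex or a \emph{chain}
\[
B(b_0,b_1),\ B(b_1,b_2),\ \dots,\ B(b_{k-1},b_k)
\]
with $k\ge1$, $b_0,b_k\in\ob A$ and $b_1,\dots,b_{k-1}\in T$.
Define $\varepsilon_G:X[G]\to P(\uc)$ as follows.
Compose each chain in $B$, which lands in $B(b_0,b_k)=A(b_0,b_k)$.
Map the result to $UP$, and then compose the resulting tree of $P$-vertices in $P$.

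These maps are invariant under isomorphisms.
They respect (R1), which does not alter the chains, because $P$ is a cyclic operad.
They respect (R3), because the $B$-vertex involved is a chain by itself.
An instance of (R2) composes at an object $b$ or inserts the identity of $b$.
If $b\in T$, this happens inside one chain, and is respected by associativity or unitality in $B$.
If $b\in\ob A$, it merges two chains or inserts a chain consisting of an identity, and is respected because $A\to UP$ is a functor.

We obtain $\varepsilon:Q(\uc)\to P(\uc)$.
Evaluating on corollas shows that it is left inverse to $P(\uc)\to Q(\uc)$.
It is also right inverse, since $\varepsilon_G$ was defined by successive applications of (R2), (R3) and (R1).
\end{proof}

\begin{proposition}\label{prop pushouts}
Suppose that every colored operad in $\V$ is admissible, and let $A\to B$ be a trivial cofibration in $\cat(\V)$.
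Then every cobase change of $\Lambda A\to\Lambda B$ in $\M$ is a trivial cofibration.
\end{proposition}
\begin{proof}
Let $P\to Q$ be such a cobase change.
It is a cofibration because $U$ preserves trivial fibrations.
Put $S=\ob A$ and factor $P\to Q$ as
\[
P\longrightarrow P'=P\amalg_{\Lambda A}\Lambda(B|_S)\longrightarrow Q.
\]
By Theorem~\ref{thm restriction} and Lemma~\ref{lemma fixed}, $A\to B|_S$ is locally anodyne.
So $P\to P'$ is locally anodyne, and in particular is a local weak equivalence.
The map $P'\to Q$ is an isomorphism on entries by Lemma~\ref{lemma full}.
Finally, each color of $\Lambda B$ is isomorphic in $[\Lambda B]$ to a color of $\Lambda A$, so $[P]\to[Q]$ is essentially surjective.
\end{proof}

All colored operads in $\sset$ are admissible \cite[Theorem 2.1]{BM07}.
Taking $\M=\cyc(\sset)$ and $A=\{0\}$ thus proves \cite[Conjecture 6.7]{DCH}.

\section{Modular operads: an interlude}
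\label{section modular}

The proof of Lemma~\ref{lemma full} used the absence of cycles exactly once.
In this section we examine what happens when cycles are allowed.

Let $\modular(\V)$ be the category of modular operads with involutive color sets from \cite[\S2]{HRY}.
They are defined as cyclic operads are, with trees replaced by connected graphs, including nodeless loops.
For fixed colors they are again algebras over a colored operad in sets.
The definitions of Section~\ref{section prelim} and Lemmas~\ref{lemma basic} and~\ref{lemma fixed} apply without change.

For a $\V$-category $A$, write $\Tr(A)=\int^aA(a,a)$.
A connected graph with only bivalent vertices is a path or a cycle.
So the modular operad $\Lambda A$ has the same entries as the cyclic one, except that
\[
(\Lambda A)(\,\,)=\Tr(A).
\]

\begin{lemma}\label{lemma full modular}
Let $A$ be a full subcategory of $B$, and let \eqref{eq pushout} be a pushout in $\modular(\V)$.
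Then $P(\uc)\to Q(\uc)$ is an isomorphism for every nonempty profile $\uc$ in $\colors(P)$, and
\[
Q(\,\,)\cong P(\,\,)\amalg_{\Tr(A)}\Tr(B).
\]
\end{lemma}
\begin{proof}
Repeat the proof of Lemma~\ref{lemma full} with connected graphs, including the contractions of $P$ in (R1).
There is one new possibility: $G$ may be a cycle of $B$-vertices, or a nodeless loop, with all colors in $T\amalg T^\dagger$.
This occurs only when $\uc$ is empty.
For such $G$, let $\varepsilon_G:X[G]\to\Tr(B)$ compose around the cycle.

There is also one new case of (R2), namely composition at $b\in\ob A$ of the two end vertices of a single chain.
This turns a cycle with exactly one $\fC$-colored edge into a graph of the new kind.
The two values to be compared are the images in $P(\,\,)$ and $\Tr(B)$ of the same map to $\Tr(A)$, so they agree in the pushout.
As before, $\varepsilon$ is inverse to the canonical map.
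\end{proof}

For the rest of this section, $\V=\sset$.
Let $\mathcal H$ be a set of representatives for the cofibrant simplicial categories with objects $0,1$ whose mapping spaces are countable and weakly contractible.
Bergner shows that a local fibration of simplicial categories is an isofibration if and only if it has the right lifting property with respect to $\{0\}\to H$ for all $H\in\mathcal H$ \cite[\S2]{Bergner}.
Write $H_0=H|_{\{0\}}$.

The second part of the next proposition uses the idea of Feigin and Tsygan \cite{FT} that the commutator quotient of a free resolution computes reduced cyclic homology.

\begin{proposition}\label{prop trace}
Let $H\in\mathcal H$.
\begin{enumerate}
\item The space $\Tr(H_0)$ is weakly contractible, and $\Tr(H_0)\to\Tr(H)$ is a monomorphism.
\item The rational homology of $\Tr(H)$ is one-dimensional in each odd degree $n\ge3$.
\end{enumerate}
\end{proposition}
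\begin{proof}
Put $S=\{0,1\}$.
In each simplicial degree, $H$ is a retract of a free category with object set $S$.

By Theorem~\ref{thm restriction} and Lemma~\ref{lemma fixed}, $\{0\}\to H_0$ is locally anodyne.
Hence so is $\Lambda\{0\}\to\Lambda H_0$, whose component at the empty profile is $*\to\Tr(H_0)$.
This gives contractibility.
If $F$ is free on a graph, then $\Tr(F)$ consists of the objects and the closed paths of positive length up to rotation.
The monoid $F(0,0)$ is free on the closed paths at $0$ which do not meet $0$ in between.
A closed path through $0$, up to rotation, is uniquely a cyclic word in these.
So $\Tr(F|_{\{0\}})\to\Tr(F)$ is injective, and this passes to retracts.

For (2), let $F$ be any category with object set $S$.
Its cyclic nerve $N^{cy}F$ contains $S$ as a constant cyclic subset.
Let $\overline C(F)$ be the quotient of the rational Connes complex of $N^{cy}F$ by that of $S$.
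It computes relative cyclic homology \cite[Theorem 2.1.5]{Loday}, and its homology in degree zero is $\QQ\Tr(F)/\QQ S$.

Suppose that $F$ is free on a graph with edge set $E$.
Then $N^{cy}F$ is the disjoint union of $S$ and of those components of the cyclic nerve of the free monoid on $E$ which are indexed by closed paths of positive length.
The reduced cyclic homology of a tensor algebra over $\QQ$ vanishes in positive degrees \cite[\S3.1]{Loday}.
So $\overline C(F)$ has homology only in degree zero, and the same holds for retracts of $F$.
Applying $\overline C$ to $H$ degreewise therefore gives a double complex with total homology $\mathrm H_*(\Tr(H),S;\QQ)$.

We compute this in the other direction.
Let $\mathbb I$ be the category with objects $S$ and exactly one morphism between any two objects.
For each $q$, the map $N^{cy}_qH\to N^{cy}_q\mathbb I=S^{q+1}$ is a weak equivalence, and taking coinvariants for a finite group is exact over $\QQ$.
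So the total homology is that of $\overline C(\mathbb I)$.
The simplicial set $N^{cy}\mathbb I$ is contractible, so by Connes' exact sequence its cyclic homology is that of a point: $\QQ$ in even degrees and zero in odd degrees.
In each even degree the map from the cyclic homology of $S$ is the sum $\QQ^2\to\QQ$.
Thus $\overline C(\mathbb I)$ has homology $\QQ$ in odd degrees and zero in even degrees.
Since $S$ is discrete, the claim follows.
\end{proof}

In particular $\Lambda\{0\}\to\Lambda H$ is not a Dwyer--Kan equivalence.
We modify it at the empty profile.
An operation with no legs cannot be composed with anything.
So given a modular operad $P$ and a map $P(\,\,)\to Z$, there is a modular operad $P\langle Z\rangle$ obtained by replacing $P(\,\,)$ with $Z$.
For a map $P\to Q$, the pushout of $P\langle Z\rangle\leftarrow P\to Q$ is $Q\langle Q(\,\,)\amalg_{P(\,\,)}Z\rangle$.

For $H\in\mathcal H$, let $Z=\Tr(H)$, pointed by the trace of $\id_0$, and let $\mathrm{Cyl}\,Z$ be its reduced cylinder.
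Use the first end of the cylinder to form $\Lambda H\langle\mathrm{Cyl}\,Z\rangle$, and the second to define the composite
\begin{equation}\label{eq theta}
\theta_H:\Lambda\{0\}\langle Z\rangle\longrightarrow\Lambda H\langle Z\vee Z\rangle\longrightarrow\Lambda H\langle\mathrm{Cyl}\,Z\rangle.
\end{equation}

\begin{theorem}\label{thm modular}
The category $\modular(\sset)$ admits the Dwyer--Kan model structure.
It is cofibrantly generated, with generating trivial cofibrations $\Cor(J)\cup\{\theta_H\mid H\in\mathcal H\}$.
Some modular operad all of whose entries are Kan complexes is not fibrant.
Consequently, $\modular(\sset)$ has no model structure with the Dwyer--Kan equivalences as weak equivalences and the isofibrations as fibrations.
\end{theorem}
\begin{proof}
We apply the recognition theorem \cite[Theorem 2.1.19]{Hovey}.
The first map of \eqref{eq theta} is a cobase change of $\Lambda\{0\}\to\Lambda H$, and the second attaches cells at the empty profile.
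So the proposed generating trivial cofibrations are cofibrations.
Given Lemma~\ref{lemma basic}, two things remain to be checked.

The first is that relative cell complexes on these maps are Dwyer--Kan equivalences.
Over $\sset$ these equivalences are closed under transfinite composition, and cobase changes of maps in $\Cor(J)$ are locally anodyne.
So let $P\to Q$ be a cobase change of $\theta_H$.
Put $P'=P\amalg_{\Lambda\{0\}}\Lambda H_0$, so that $P\to P'$ is locally anodyne.
By Lemma~\ref{lemma full modular}, $P'\to Q$ is an isomorphism on entries at nonempty profiles, and
\[
Q(\,\,)\cong\bigl(P'(\,\,)\amalg_{\Tr(H_0)}Z\bigr)\amalg_{Z\vee Z}\mathrm{Cyl}\,Z\cong P'(\,\,)\amalg_{\Tr(H_0)\vee Z}\mathrm{Cyl}\,Z.
\]
By Proposition~\ref{prop trace}(1), $\Tr(H_0)\vee Z\to\mathrm{Cyl}\,Z$ is a monomorphism and a weak equivalence.
Hence $P'(\,\,)\to Q(\,\,)$ is a weak equivalence.
The two new colors are isomorphic to old ones, so $P\to Q$ is a Dwyer--Kan equivalence.

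The second is that a Dwyer--Kan equivalence $p:P\to Q$ with the right lifting property with respect to these maps is a trivial fibration.
It is a local trivial fibration.
Suppose given a color $c$ of $P$ and a functor $H\to UQ$ taking $0$ to $pc$.
Lift the induced map $Z\to Q(\,\,)$ to $P(\,\,)$, sending the basepoint to the trace of $\id_c$.
This defines $\Lambda\{0\}\langle Z\rangle\to P$, which forms a commutative square with $\theta_H$ and $\Lambda H\langle\mathrm{Cyl}\,Z\rangle\to\Lambda H\to Q$.
A diagonal filler lifts $H\to UQ$ to $UP$, with $0\mapsto c$.
By Bergner's criterion $p$ is an isofibration, hence a trivial fibration.
This establishes the model structure.

Finally, fix $H\in\mathcal H$ and a weak equivalence $w:Z\to Z'$ to a Kan complex.
All entries of $P=\Lambda\{0\}\langle Z'\rangle$ are Kan complexes.
If $P$ were fibrant, then $\Lambda\{0\}\langle Z\rangle\to P$ would extend along $\theta_H$.
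The resulting functor $H\to UP$ would be constant, because $UP$ is discrete.
The map $\mathrm{Cyl}\,Z\to Z'$ would then be a homotopy from a constant map to $w$, contradicting Proposition~\ref{prop trace}(2).
As the map from $P$ to the terminal object is an isofibration, the last statement follows from Lemma~\ref{lemma basic}\eqref{item trivial iso}.
\end{proof}

\begin{remark}[Wheeled structures]\label{remark wheeled}
For wheeled properads and wheeled operads \cite{YJ}, the entry of $\Lambda A$ with no inputs and no outputs is again $\Tr(A)$.
The proofs of Lemma~\ref{lemma full modular} and Theorem~\ref{thm modular} apply to them, with directed graphs and with the dual colors omitted.
The preprint \cite{Yau} asserts that these categories have Dwyer--Kan model structures in which every entrywise fibrant object is fibrant.
Theorem~\ref{thm modular} shows that over $\sset$ this description of the fibrant objects cannot hold.
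The objection does not concern the structures without wheels which are treated there.
\end{remark}

\section{The Dwyer--Kan model structure}
\label{section model}

We return to a general ground category $\V$.
We first construct the model structure on $\cat(\V)$ and then lift it.
Under the monoid axiom, the following proposition is the main theorem of \cite{Muro}.
The generating trivial cofibrations below are Muro's.
Our contribution is the proof of their acyclicity, which uses only that the categories $\cat_S(\V)$ have their entrywise model structures.

\begin{proposition}\label{prop cat}
If every colored operad in $\V$ is admissible, then $\cat(\V)$ admits the Dwyer--Kan model structure, and it is cofibrantly generated.
\end{proposition}
\begin{proof}
Trivial cofibrations are closed under cobase change by Proposition~\ref{prop pushouts}.
We claim that they are also closed under transfinite composition.
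Let $A_0\to A_1\to\cdots\to A_\lambda$ be such a composite, and put $S=\ob A_0$.
By induction we may assume that $\lambda$ is a limit ordinal and that $A_0\to A_\alpha$ is a trivial cofibration for all $\alpha<\lambda$.
Each map $A_\alpha|_S\to A_{\alpha+1}|_S$ is a local weak equivalence, and it is a cofibration by Theorem~\ref{thm restriction}\eqref{item relative}.
So it is locally anodyne.
Restriction to $S$ commutes with filtered colimits, so $A_0\to A_\lambda|_S$ is locally anodyne as well.
Every object of $A_\lambda$ lies in some $A_\alpha$ with $\alpha<\lambda$, and so is isomorphic in $[A_\lambda]$ to an object of $S$.
This proves the claim.

Call $H\in\cat_{\{0,1\}}(\V)$ an \emph{interval} if $0\cong1$ in $[H]$.
For suitably large regular $\kappa$, the functor $\Ho(\V)(\mathbf 1,-)$ preserves $\kappa$-filtered colimits.
Indeed, $\V$ has a fibrant replacement functor which does so \cite[Proposition 2.3]{Dugger}, and we may take a cofibrant replacement of $\mathbf 1$ and a cylinder on it to be $\kappa$-presentable.
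We may also assume that $\cat_{\{0,1\}}(\V)$ is locally $\kappa$-presentable.
Any interval is a $\kappa$-filtered colimit of $\kappa$-presentable objects, and one of these must already be an interval.
Thus there is a set $\mathcal G$ of intervals such that every interval receives a map in $\cat_{\{0,1\}}(\V)$ from a member of $\mathcal G$.

For $H\in\mathcal G$, choose a cofibrant replacement $E\to H|_{\{0\}}$ in $\cat_{\{0\}}(\V)$.
Factor $E\amalg\{1\}\to H$ in $\cat_{\{0,1\}}(\V)$ as a cofibration followed by a trivial fibration $\widetilde H\to H$.
Then $E\to\widetilde H$ is a trivial cofibration.
Let $J'$ consist of these maps together with $\Cor(J)$.
By the first paragraph, relative $J'$-cell complexes are trivial cofibrations.

By \cite[Theorem 2.1.19]{Hovey}, it remains to show that a Dwyer--Kan equivalence $p:X\to Y$ with the right lifting property with respect to $J'$ is surjective on objects.
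Given $y\in\ob Y$, choose $x\in\ob X$ with $px\cong y$ in $[Y]$.
There are $H\in\mathcal G$ and a functor $H\to Y$ taking $0$ to $px$ and $1$ to $y$.
Since $E$ is cofibrant and $p$ is a local trivial fibration, $E\to Y(px,px)$ lifts to a map of monoids $E\to X(x,x)$.
Lifting against $E\to\widetilde H$ produces a preimage of $y$.
\end{proof}

The next lemma will let us avoid iterating pushouts of cyclic operads.

\begin{lemma}\label{lemma recognition}
Suppose that every colored operad in $\V$ is admissible.
Let $g:B\to X$ be a Dwyer--Kan equivalence and $p:X\to Y$ a local fibration in $\cat(\V)$.
If $pg$ is a fibration in the Dwyer--Kan model structure, then so is $p$.
\end{lemma}
\begin{proof}
Factor $p$ as a trivial cofibration $i:X\to X'$ followed by a fibration $p':X'\to Y$, and put $S=\ob X$.
We will construct a retraction of $i$ over $Y$, which exhibits $p$ as a retract of $p'$.

Choose a path object $X'\to\Pi\to X'\times_YX'$ in $\cat(\V)/Y$, with projections $e_0,e_1$.
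These are trivial fibrations.
Form the pullback $\Pi\times_{X'}B$ of $e_1$ and $ig$.
Since $ig$ is a weak equivalence between fibrant objects over $Y$, Brown's factorization lemma shows that $e_0:\Pi\times_{X'}B\to X'$ is a trivial fibration.
In particular it is surjective on objects.

Let $\Pi'\subseteq\Pi$ be the full subcategory on the objects which $e_1$ takes into $S$.
By the above, $e_0:\Pi'\to X'$ is surjective on objects, and hence a trivial fibration.
The composite $X\to X'\to\Pi$ lands in $\Pi'$, so $e_0$ has a section $\sigma:X'\to\Pi'$ under $X$.
Then $e_1\sigma:X'\to X'|_S$ is a map under $X$ and over $Y$.
Finally, $X\to X'|_S$ is locally anodyne by Theorem~\ref{thm restriction} and Lemma~\ref{lemma fixed}.
As $p$ is a local fibration, this map has a retraction over $Y$, which we compose with $e_1\sigma$.
\end{proof}

\begin{theorem}\label{thm main}
Let $\V$ be a combinatorial symmetric monoidal model category.
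The following are equivalent.
\begin{enumerate}
\item Every colored operad in $\V$ is admissible.
\item $\operads(\V)$ admits the Dwyer--Kan model structure.
\item $\cycne(\V)$ admits the Dwyer--Kan model structure.
\item $\cyc(\V)$ admits the Dwyer--Kan model structure.
\end{enumerate}
When these hold, the three model structures are cofibrantly generated.
In each of them, a map $f$ is a fibration if and only if it is a local fibration and $Uf$ is a fibration in $\cat(\V)$.
\end{theorem}
\begin{proof}
Each of (2), (3) and (4) implies (1) by Proposition~\ref{prop necessary}.
Assume (1), let $\M$ be one of the three categories, and define fibrations in $\M$ as in the statement, using Proposition~\ref{prop cat}.
Since $U$ preserves color sets, Dwyer--Kan equivalences and trivial fibrations, the fibrations which are Dwyer--Kan equivalences are exactly the trivial fibrations.

Let $f:P\to Q$ be any map.
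Factor $Uf$ as a trivial cofibration $UP\to B$ followed by a fibration $B\to UQ$, and put
\[
P_1=P\amalg_{\Lambda UP}\Lambda B.
\]
Factor the induced map $P_1\to Q$ as a locally anodyne map $P_1\to P_2$ followed by a local fibration $p:P_2\to Q$.
The composite $j:P\to P_1\to P_2$ is a trivial cofibration by Proposition~\ref{prop pushouts} and Lemma~\ref{lemma fixed}.
Both of its factors have the left lifting property with respect to fibrations, the first by adjunction, and so $j$ has this property too.

The functor $B\to UP_2$ is a Dwyer--Kan equivalence by two-out-of-three, as its composite with $UP\to B$ is $Uj$.
Its composite with $Up$ is the fibration $B\to UQ$.
By Lemma~\ref{lemma recognition}, $Up$ is a fibration, and hence so is $p$.
Thus $f=pj$ is a trivial cofibration followed by a fibration.

If $f$ is itself a trivial cofibration, then $p$ is a trivial fibration by two-out-of-three.
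So $f$ is a retract of $j$, and lifts against all fibrations.
Together with Lemma~\ref{lemma basic}, this verifies the model category axioms.
The sets $\Cor(I)\cup\{\Lambda\varnothing\to\Lambda\{0\}\}$ and $\Cor(J)\cup\Lambda J'$ have small domains, and they detect the trivial fibrations and the fibrations.
\end{proof}

For general $\V$ we do not claim that the fibrations are the isofibrations.
They are whenever this is true for operads, which gives \cite[Conjecture 6.6]{DCH}.

\begin{theorem}\label{thm isofibrations}
If $\V$ is DK-admissible, then $\cyc(\V)$ has a cofibrantly generated model structure whose weak equivalences are the Dwyer--Kan equivalences and whose fibrations are the isofibrations.
This holds in particular for $\V=\sset$, where the model structure is also right proper.
\end{theorem}
\begin{proof}
Condition (2) of Theorem~\ref{thm main} holds.
Let $p$ be a local fibration in $\cat(\V)$, and regard it as a map of operads.
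Comparing the two descriptions of the fibrations in $\operads(\V)$ shows that $p$ is a fibration in $\cat(\V)$ if and only if $[p]$ is an isofibration.
So the fibrations in $\cyc(\V)$ are the isofibrations.

Simplicial sets are DK-admissible by \cite[Theorem 1.14]{CM}.
Pullbacks in $\cyc(\sset)$ are computed entrywise and are preserved by $U$.
Right properness therefore follows from that of $\sset$ and that of $\cat(\sset)$, which is proved in \cite{Bergner}.
\end{proof}

\begin{example}
Every colored operad is admissible in simplicial sets, in simplicial modules over a commutative ring, and in chain complexes over a field of characteristic zero \cite{BM07,PS18}.
The same is true in simplicial symmetric spectra with the positive stable model structure \cite{PS19}, where the unit is not cofibrant.
Theorem~\ref{thm main} applies in all of these cases.
In chain complexes over a field of positive characteristic the commutative operad is not admissible, so none of the three categories admits the Dwyer--Kan model structure.
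\end{example}

\begin{remark}[Positive modular operads]
Omit the empty profile from the definition of a modular operad.
By Lemma~\ref{lemma full modular}, the conclusion of Lemma~\ref{lemma full} then holds, and the proofs of Proposition~\ref{prop pushouts} and of the existence statements above go through unchanged.
So positive modular operads in a DK-admissible $\V$ do have a model structure with Dwyer--Kan equivalences and isofibrations.
The failure in Theorem~\ref{thm modular} is confined to the empty profile.
\end{remark}

\begin{remark}[Other ground categories]\label{remark noncombinatorial}
Suppose that $\V$ is DK-admissible and cofibrantly generated, but not combinatorial.
Assume that the free maps on $I$ and $J$ permit the small object argument in the algebras over every colored operad in $\V$.
Then the model structure of Theorem~\ref{thm isofibrations} still exists.
The factorization in Lemma~\ref{lemma basic} is obtained by first adjoining colors and then working with fixed colors.
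The only other step needing a new argument is the existence of the model structure on $\cat(\V)$.
For this, factor a functor $A\to B$ in $\operads(\V)$ as a trivial cofibration $A\to R$ followed by an isofibration, and then factor $A\to UR$ as a cofibration followed by a trivial fibration.
This writes $A\to B$ as a trivial cofibration followed by an isofibration.
The lifting axiom is inherited from $\operads(\V)$.
\end{remark}

\subsection{Future directions}
We leave two questions open.
The first is whether the Quillen equivalences of \cite{DoH} extend to the model structure of Theorem~\ref{thm isofibrations}, once trees with empty boundary are added to the cyclic dendroidal category.
The second is to determine the ground categories for which $\modular(\V)$ admits the Dwyer--Kan model structure.
Lemma~\ref{lemma full modular} holds for every $\V$, but our proof of Theorem~\ref{thm modular} also uses that $\Tr(H_0)\to\Tr(H)$ is a cofibration, and we have shown this only for simplicial sets.

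\end{document}
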